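\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Q}{\mathbb Q}

\title[Completely normal bases and closed subgroups]
{An infinite completely normal basis theorem for closed subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L/K$ be a Galois extension with group $G$. Lundstr\"om found an
equivariant isomorphism $\varphi:C(G,K)\to L$ that induces an
isomorphism $C(H,L^H)\to L$ for each open subgroup $H$. We show that a
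single $\varphi$ can serve all closed subgroups, and hence all
intermediate fields. Functions on $H$ are extended to $G$ along a
slice transverse to $H$. Every slice is allowed if $K$ is infinite,
and an explicit family of slices is allowed if $K$ is finite. In
addition, $\varphi$ can be chosen to extend any completely normal
basis of a Galois subextension $E/K$, provided that $K$ is finite or
$[E:K]<|K|$. Examples show that neither the restriction on slices nor
the restriction on $E$ can be removed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a Galois extension of fields $L/K$ and its profinite Galois
group $G$. If $G$ is finite, an element $x\in L$ whose conjugates form
a $K$-basis of $L$ is a \emph{normal basis generator}. It is
\emph{completely normal} if it has the same property over each
intermediate field. Such elements always exist, by work of
Faith~\cite{Faith} for infinite $K$ and of Blessenohl and
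Johnsen~\cite{BJ86} for finite $K$. In the latter case,
Hellwig~\cite{Hellwig} has recently shown that they can be chosen
primitive.

For general $G$, write $C(G,K)$ for the space of locally constant
functions $G\to K$, with the action $(gf)(\tau)=f(g^{-1}\tau)$. By a
\emph{normal basis} of $L/K$ we mean a $G$-equivariant $K$-linear
isomorphism $\varphi:C(G,K)\to L$. Lenstra~\cite{Lenstra} proved that
every Galois extension has one. For an open subgroup $H$, extension by
zero and extension of scalars turn $\varphi$ into a map
$\varphi^H:C(H,L^H)\to L$. We call $\varphi$ \emph{completely normal}
if all these maps are bijective. Our starting point is
\cite[Theorem~3]{Lundstrom}, which for finite $K$ goes back to
Hachenberger \cite[Theorem~26.4]{Hachenberger}:

\begin{theorem}[Lundstr\"om]\label{thm:old}
Every Galois extension of fields has a completely normal basis.
\end{theorem}

This theorem concerns only the intermediate fields of finite degree
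over $K$. For $\overline{\Q}/\Q$, these are countably many out of a
continuum. The remaining fields correspond to closed subgroups that
are not open, and for these, extension by zero destroys continuity. We
replace it by the following operation.

Let $H$ be a closed subgroup of $G$. An \emph{$H$-slice} is a nonempty
closed set $T\subseteq G$ that meets each coset $Hg$ at most once and
for which $HT$ is open. There are $H$-slices in every neighborhood of
the identity $e$ (Lemma~\ref{lem:slices}). By compactness,
multiplication $H\times T\to HT$ is a homeomorphism onto a clopen set.
Hence there is an $H$-equivariant map $i_{H,T}:C(H,K)\to C(G,K)$ given
by
\[
(i_{H,T}f)(ht)=f(h)\quad(h\in H,\ t\in T),\qquad
i_{H,T}f=0\ \text{ outside }HT.
\]
Since $C(H,L^H)=L^H\otimes_KC(H,K)$, we obtain an $H$-equivariant
$L^H$-linear map
\begin{equation}\label{eq:induced}
\varphi^{H,T}:C(H,L^H)\to L,\qquad
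a\otimes f\mapsto a\,\varphi(i_{H,T}f).
\end{equation}
If $H$ is open, then $\{e\}$ is an $H$-slice and
$\varphi^{H,\{e\}}=\varphi^H$.

When $K$ is finite, the Frobenius automorphism $\sigma$ singles out
certain slices. In this case $G$ is the product of its Sylow subgroups
$G_\ell$, and $G_\ell$ is topologically generated by the component
$\sigma_\ell$ of $\sigma$. Let $H=\prod H_\ell$ be a closed subgroup
and $U=\prod U_\ell$ an open subgroup containing $H$. Put
\[
T_\ell=\bigl\{\sigma_\ell^{\,j[G_\ell:U_\ell]}\mid
0\le j<[U_\ell:H_\ell]\bigr\}
\]
if $[U_\ell:H_\ell]$ is finite. Otherwise $H_\ell$ is trivial, and we
put $T_\ell=U_\ell$. Then $T(H,U)=\prod T_\ell$ is an $H$-slice with
$H\,T(H,U)=U$. We call these slices \emph{standard}. Note that
$T(H,H)=\{e\}$ for open $H$.

We can now state the main result, which extends Theorem~\ref{thm:old}
to all intermediate fields.

\begin{theorem}[Completely normal basis theorem for closed subgroups]
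\label{thm:main}
Every Galois extension of fields $L/K$ has a completely normal basis
$\varphi$ with the following property. For every closed subgroup $H$
of $G=\Gal(L/K)$, the map
\[
\varphi^{H,T}:C(H,L^H)\to L
\]
is an isomorphism for all $H$-slices $T$ if $K$ is infinite, and for
all standard $H$-slices $T$ if $K$ is finite.
\end{theorem}

We prove a relative form, in which $\varphi$ is prescribed on a
subextension. Theorem~\ref{thm:main} is its special case $E=K$. We
regard $C(G/W,K)$ as a subspace of $C(G,K)$.

\begin{theorem}[Extension theorem]\label{thm:extension}
Let $E/K$ be a Galois subextension of $L/K$ and put $W=\Gal(L/E)$.
Assume that $K$ is finite or that $[E:K]<|K|$. Then every completely
normal basis of $E/K$ extends to a completely normal basis $\varphi$
of $L/K$ with the following property. For every closed subgroup $H$ of
$G$, the map $\varphi^{H,T}$ is an isomorphism for all $H$-slices
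$T\subseteq W$ if $K$ is infinite, and for all standard $H$-slices
$T\subseteq W$ if $K$ is finite.
\end{theorem}

Three natural strengthenings of these theorems are false. For
$\overline{\mathbb F}_q/\mathbb F_q$, no $\varphi$ works with all
slices (Example~\ref{ex:finite}). In general, one cannot avoid slices
by choosing normal bases for all closed subgroups compatibly with
extension by zero, even up to scalars (Example~\ref{ex:noslice}).
Finally, a completely normal basis of an infinite extension $E/\Q$
need not extend to a quadratic extension of $E$
(Example~\ref{ex:quaternion}).

For infinite $K$, the part of Theorem~\ref{thm:extension} that
concerns $T=\{e\}$ follows from \cite[Theorem~25]{Lundstrom}. We use
the strategy and the inverse-limit theorem of that paper. The new
steps are a lifting lemma for arbitrary slices and a passage from
finite quotients to closed subgroups.

For finite $K$, Theorem~\ref{thm:extension} shows in particular that
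the trace between finite fields is surjective on completely normal
elements. For field extensions, this removes the hypothesis that $K$
is infinite from \cite[Theorem~22]{Lundstrom}. We have not found this
statement in the literature; for ordinary normal elements with
prescribed traces, see \cite{MKB}. The closest work is
Hellwig's~\cite{Hellwig}. He reduces complete normality to certain
essential resolvent conditions, refining \cite{BJ91,HH}, and bounds
their failure probabilities on independent components with the help of
a computer. We extend that reduction to standard slices and then work
with one irreducible Frobenius submodule at a time. The resulting
estimate can be checked by hand.

Section~\ref{sec:prelim} contains background material.
Sections~\ref{sec:rings} and~\ref{sec:ff} prove the lifting theorems
for infinite and finite $K$, respectively. In
Section~\ref{sec:profinite} we pass to the limit, obtain a version for
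Galois extensions of rings, prove Theorem~\ref{thm:extension}, and
give the three examples.

\section{Preliminaries}\label{sec:prelim}

The letter $K$ always stands for a field, and $1_A$ for the
characteristic function of a set $A$. Finite groups are regarded as
discrete profinite groups.

\subsection{Slices}

Let $H$ be a closed subgroup and $N$ an open normal subgroup of a
profinite group $G$.

\begin{lemma}\label{lem:slices}
There is an $H$-slice $T\subseteq N$ with $HT=HN$.
\end{lemma}

\begin{proof}
The projection $N\to(H\cap N)\backslash N$ has a continuous section
\cite[Ch.~I, \S1.2, Proposition~1]{Serre}. Its image is such a slice.
\end{proof}

An \emph{$N$-reduction} of an $H$-slice $T$ is a subset $T'\subseteq T$
containing exactly one element of each coset $HNg$ that meets $T$. It
is finite, satisfies $HT'N=HTN$, and maps bijectively onto an
$(HN/N)$-slice in $G/N$. For a finite set $T\subseteq G$ and an
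element $x$ of a $G$-module, we write
\[
x_T=\sum_{t\in T}t(x).
\]

\subsection{Inverse limits}

Finite-dimensional affine $K$-spaces carry the Zariski topology. If
$K$ is infinite, finitely many nonempty open subsets of such a space
have a common point. We quote the following result from
\cite[Proposition~9]{Lundstrom}.

\begin{proposition}\label{prop:limit}
Let $K$ be infinite and $I$ a directed set with $|I|\le|K|$. Consider
an inverse system $(V_i)_{i\in I}$ of finite-dimensional affine
$K$-spaces and surjective affine-linear maps $p_{ji}$, together with
nonempty open subsets $U_i\subseteq V_i$ such that $p_{ji}(U_j)=U_i$
for $i\le j$. If $J\subseteq I$ is directed and $|J|<|K|$, then each
element of $\varprojlim_{J}U_j$ extends to an element of
$\varprojlim_{I}U_i$.
\end{proposition}

\subsection{Algebras}

Let $\Lambda$ be an algebra that is free of finite rank over a
commutative ring. An element is a unit of $\Lambda$ exactly when left
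multiplication by it has invertible determinant. In particular, the
units of a finite-dimensional $K$-algebra form a Zariski-open set. The
next lemma is a special case of Bass's theorem on semilocal rings; see
\cite[Theorem~(20.9)]{Lam}.

\begin{lemma}\label{lem:bass}
Let $\Lambda$ be a finite-dimensional algebra over a field, $J$ a left
ideal, and $u\in\Lambda$. If $\Lambda u+J=\Lambda$, then $u+J$
contains a unit.
\end{lemma}

\section{Finite Galois ring extensions}\label{sec:rings}

Let a finite group $G$ act on a commutative ring $S$, and put $R=S^G$.
The \emph{resolvent} of $x\in S$ is
$\rho_G(x)=\sum_{g\in G}g(x)\,g\in S[G]$. It satisfies
\begin{equation}\label{eq:translate}
\rho_G(g(x))=\rho_G(x)g^{-1}\qquad(g\in G).
\end{equation}
The extension $S/R$ is \emph{$G$-Galois} if
\begin{equation}\label{eq:galois}
S\otimes_RS\to S[G],\qquad a\otimes x\mapsto a\rho_G(x),
\end{equation}
is bijective. Equivalently, there are finitely many $u_i,v_i\in S$
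with $\sum_iu_i\,g(v_i)=\delta_{g,e}$ for all $g\in G$. We assume this
from now on. Then $S$ is a finitely generated faithfully flat
$R$-module. For $H\le G$, the extension $S/S^H$ is $H$-Galois and the
trace $\Tr_H:S\to S^H$ is surjective. For $N\trianglelefteq G$, the
extension $S^N/R$ is $(G/N)$-Galois. For these facts, see
\cite[\S\S1--2]{CHR}.

As in \cite{Lundstrom}, $\mathcal N_G(S/R)$ is the set of $x\in S$ for
which $(g(x))_{g\in G}$ is an $R$-basis of $S$. The following lemma is
well known.

\begin{lemma}\label{lem:resolvent}
We have $x\in\mathcal N_G(S/R)$ if and only if $\rho_G(x)$ is a unit
of $S[G]$. In that case $\Tr_N(x)\in\mathcal N_{G/N}(S^N/R)$ for every
$N\trianglelefteq G$.
\end{lemma}

\begin{proof}
By faithful flatness, \eqref{eq:translate} and \eqref{eq:galois}, the
elements $g(x)$ form an $R$-basis of $S$ exactly when the elements
$\rho_G(x)g^{-1}$ form an $S$-basis of $S[G]$. This gives the first
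claim. The projection $S[G]\to S[G/N]$ sends $\rho_G(x)$ to
$\rho_{G/N}(\Tr_Nx)$. If this element has an inverse, the coefficients
of the inverse are fixed by $N$, by uniqueness. This gives the second
claim.
\end{proof}

For the rest of this section, $R$ is a finite-dimensional $K$-algebra,
and hence so is $S$. For $W\le G$, let $\CN_G^W(S/R)$ be the set of
$x\in S$ such that
\[
x_T\in\mathcal N_H(S/S^H)\quad
\text{for all $H\le G$ and all $H$-slices $T\subseteq W$.}
\]
For $W=\{e\}$, this is the set of completely normal basis generators.

\begin{lemma}\label{lem:lift}
Let $K$ be infinite, $N\trianglelefteq G$ and $H\le G$. Let $T$ be an
$H$-slice and $T'$ an $N$-reduction of $T$. Suppose that $z\in S^N$
satisfies $z_{T'}\in\mathcal N_{HN/N}(S^N/S^{HN})$. Then the elements
$y$ of the affine space $A=\Tr_N^{-1}(\{z\})$ with
$y_T\in\mathcal N_H(S/S^H)$ form a nonempty Zariski-open subset of
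$A$.
\end{lemma}

\begin{proof}
The resolvent $\rho_H(y_T)$ is a unit exactly when it is a unit modulo
each of the finitely many maximal ideals $\mathfrak m$ of $S$. Each of
these conditions on $y$ is Zariski open. Since $K$ is infinite, it
suffices to satisfy the condition for one given $\mathfrak m$.

Put $F=S/\mathfrak m$, and let $\beta:S\to F[G]$ be $\rho_G$ followed
by reduction modulo $\mathfrak m$. Let $r:F[G]\to F[H]$ be the
$F$-linear map with $r(ht)=h$ for $h\in H$, $t\in T$, and $r(g)=0$ for
$g\notin HT$. It is a map of left $F[H]$-modules, and $r\beta(y)$ is
the reduction of $\rho_H(y_T)$.

Put $V=\ker\Tr_N$ and
\[
I=\ker(F[G]\to F[G/N])=\sum_{n\in N}F[G](n-1).
\]
Then $\beta(V)\subseteq I$. By \eqref{eq:galois}, $\beta(S)$ spans
$F[G]$ over $F$. For $y\in S$ and $n\in N$, we have $n^{-1}(y)-y\in V$
and $\beta(n^{-1}(y)-y)=\beta(y)(n-1)$. So $\beta(V)$ spans $I$, and
$r\beta(V)$ spans the left ideal $J=r(I)$ of $F[H]$ over $F$.

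Choose $y_0\in A$ and put $u=r\beta(y_0)$. We claim that
$F[H]u+J=F[H]$. For $h\in H\cap N$ and $t\in T$, we have
$h-1=r(ht-t)\in J$. Hence $hN\mapsto h+J$, for $h\in H$, defines a
surjective map of left $F[H]$-modules
\[
\pi:F[HN/N]\to F[H]/J.
\]
Define an $F$-linear map $r':F[G]\to F[HN/N]$ by $r'(g)=hN$ if
$g\in htN$ with $h\in H$, $t\in T'$, and by $r'(g)=0$ if
$g\notin HTN$. In the first case $g-ht\in I$, so $r(g)\in h+J$. In the
second case $r(g)=0$. Thus $\pi r'(g)=r(g)+J$ for all $g\in G$, and so
$u+J=\pi(r'\beta(y_0))$. Now $r'\beta(y_0)$ is the reduction of
$\rho_{HN/N}(z_{T'})$, which is a unit by hypothesis. It therefore
generates $F[HN/N]$ as a left $F[H]$-module. Applying $\pi$ proves the
claim.

By Lemma~\ref{lem:bass}, $u+J$ contains a unit. Let $v_1,\dots,v_s$ be
a $K$-basis of $V$. The determinant of left multiplication by
$u+\sum_iY_i\,r\beta(v_i)$ is then a nonzero polynomial in
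$F[Y_1,\dots,Y_s]$. As $K$ is infinite, it is nonzero at some
$(c_1,\dots,c_s)\in K^s$. For $y=y_0+\sum_ic_iv_i\in A$, the element
$r\beta(y)$ is a unit.
\end{proof}

\begin{theorem}\label{thm:ringlift}
Let $K$ be infinite and $W\le G$. Then $\CN_G^W(S/R)$ is a nonempty
Zariski-open subset of $S$, and for every $N\trianglelefteq G$,
\[
\Tr_N\bigl(\CN_G^W(S/R)\bigr)=\CN_{G/N}^{WN/N}(S^N/R).
\]
\end{theorem}

\begin{proof}
There are finitely many pairs $(H,T)$, and each map
$x\mapsto\rho_H(x_T)$ is $K$-linear. So openness follows from
Lemma~\ref{lem:resolvent}.

Let $x\in\CN_G^W(S/R)$ and $N\le H\le G$. Any $(H/N)$-slice in $WN/N$
lifts, element by element, to an $H$-slice $T\subseteq W$. By
Lemma~\ref{lem:resolvent}, $(\Tr_Nx)_T=\Tr_N(x_T)$ lies in
$\mathcal N_{H/N}(S^N/S^H)$. This proves one inclusion.

Now let $z\in\CN_{G/N}^{WN/N}(S^N/R)$. Lemma~\ref{lem:lift} applies to
every pair $(H,T)$ with $T\subseteq W$, because $T'\subseteq W$ as
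well. The resulting open subsets of $\Tr_N^{-1}(\{z\})$ have a common
point, which proves the other inclusion. Taking $N=G$ and $z=1$ shows
that $\CN_G^W(S/R)$ is nonempty.
\end{proof}

\section{Finite fields}\label{sec:ff}

In this section $K=\mathbb F_q$ has characteristic $p$, the extension
$L/K$ lies in an algebraic closure $\overline K$, and $W$ is a fixed
closed subgroup of $G=\Gal(L/K)$. We write $K_n=\mathbb F_{q^n}$ and
consider only those $n$ with $K_n\subseteq L$. Put $N_n=\Gal(L/K_n)$,
and let $\Tr_{n,k}:K_n\to K_k$ be the trace when $k\mid n$.

For $c\mid d$, put $T_{c,d}=T(N_d,N_c)$. If $d_\ell$ denotes the
largest power of the prime $\ell$ dividing $d$, then
\[
\theta_{c,d}:=\sum_{t\in T_{c,d}}t
=\prod_{\ell\mid d/c}\ \sum_{j=0}^{d_\ell/c_\ell-1}
\sigma_\ell^{\,jc_\ell}\in\mathbb Z[G].
\]
For any $b\mid d$, a comparison of the factors at each prime gives
\begin{equation}\label{eq:theta}
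\theta_{c,d}=\theta_{\lcm(c,b),d}\;\theta_{\gcd(c,b),b}.
\end{equation}
The two slices occurring on the right are subsets of $T_{c,d}$.

Let $X_n$ be the set of $x\in K_n$ such that $\theta_{c,d}(x)$ is a
normal basis generator for $K_n/K_d$ whenever $c\mid d\mid n$ and
$T_{c,d}\subseteq W$. Taking $c=d$ shows that the elements of $X_n$
are completely normal. If $K_n\subseteq L^W$, then $T_{c,d}\subseteq W$
forces $c=d$, so $X_n$ is the set of all completely normal basis
generators for $K_n/K$.

The following estimate takes the place of Zariski density.

\begin{lemma}\label{lem:estimate}
Let $n>1$. For $d\mid n$ with $p\nmid n/d$, let $o_d$ be the
multiplicative order of $q$ modulo $n/d$. Let $s_d$ be the number of
divisors of $d$ all of whose prime factors divide $n/d$. Let $D$ be
the set of those $d$ for which, in addition, $d\mid o_d$. Then
\[
\sum_{d\in D}s_d\,d\,q^{-o_d}<1.
\]
\end{lemma}

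\begin{proof}
Denote the summand by $a_d$, and put $a_d=0$ for $d\notin D$. Always
$a_d\le d^2q^{-d}$. Every $d\in D$ satisfies $d_p=n_p$ and $d\ne n$,
and the divisors counted by $s_d$ are prime to $p$.

Case 1: $q\ge4$. The sum is at most $\sum_{d\ge1}d^24^{-d}=20/27$.

Case 2: $q=3$. Here $\sum_{d\ge5}d^23^{-d}=31/162$. If $3\mid n$, the
sum is at most $1/9+31/162$. If $n=2$, it equals $1/3$. Otherwise
$o_1\ge2$ and $a_3=0$, so the sum is at most
\[
\frac19+\frac49+\frac{12}{81}+\frac{31}{162}=\frac{145}{162}.
\]

Case 3: $q=2$. Here $\sum_{d\ge12}d^22^{-d}=171/2048<1/8$. We have
$a_1\le1/4$ and $a_6\le12/64$. For every other $d<12$, we have
$\gcd(d,2^d-1)=1$. For such $d\in D$, either $o_d=d$ and $s_d=1$, or
$o_d\ge2d$. In both cases $a_d\le d2^{-d}$. According as $n$ is odd,
$n\equiv2\pmod4$, or $4\mid n$, the terms with $d<12$ therefore
contribute at most
\[
\frac14+\frac38+\frac5{32}+\frac7{128}+\frac9{512}+\frac{11}{2048},
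\qquad\frac12+\frac3{16}+\frac{10}{1024},
\qquad\frac14+\frac1{32}.
\]
Each of these numbers is less than $7/8$.
\end{proof}

\begin{theorem}\label{thm:fflift}
Let $n>1$. Suppose that an element $x_k\in X_k$ is given for each
proper divisor $k$ of $n$, with $\Tr_{k,j}(x_k)=x_j$ whenever
$j\mid k$. Then there is $x_n\in X_n$ with $\Tr_{n,k}(x_n)=x_k$ for
all these $k$.
\end{theorem}

\begin{proof}
Let $A$ be the set of $y\in K_n$ with $\Tr_{n,k}(y)=x_k$ for all
proper divisors $k$.

\smallskip\noindent
\emph{Step 1: $A$ is nonempty.}
Let $\eta$ be a normal basis generator for $K_n/K$. By
Lemma~\ref{lem:resolvent}, $x_k=a_k(\sigma)\Tr_{n,k}(\eta)$ for some
$a_k\in K[X]$, unique modulo $X^k-1$. By hypothesis, $a_j$ and $a_k$
are congruent modulo $X^{\gcd(j,k)}-1=\gcd(X^j-1,X^k-1)$. The Chinese
remainder theorem gives $a\in K[X]$ with $a\equiv a_k\pmod{X^k-1}$ for
all $k$. Then $a(\sigma)\eta\in A$.

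\smallskip\noindent
\emph{Step 2: reduction to essential tests.}
A \emph{test} is a triple $(c,d,\zeta)$ with $c\mid d\mid n$,
$T_{c,d}\subseteq W$, $\zeta\in\overline K$ and $\zeta^m=1$, where
$m=n/d$. To it we attach the $K$-linear map
\[
\lambda=\lambda_{c,d,\zeta}:K_n\to\overline K,\qquad
\lambda(y)=\sum_{j=0}^{m-1}\zeta^j\sigma^{dj}(\theta_{c,d}\,y).
\]
By Lemma~\ref{lem:resolvent}, $y\in X_n$ exactly when $\lambda(y)\ne0$
for all tests. We have
\begin{equation}\label{eq:lambda}
\lambda(\sigma^dy)=\zeta^{-1}\lambda(y),\qquad
\lambda_{c,d,\zeta}(y)^q=\lambda_{c,d,\zeta^q}(\sigma y).
\end{equation}
Put $o=[K(\zeta):K]$. Call the test \emph{essential} if
\begin{enumerate}
\item[(a)] $\zeta$ has order $m$;
\item[(b)] every prime factor of $d/c$ divides $m$;
\item[(c)] $d\mid o$.
\end{enumerate}
Condition (c) is the one used in \cite{Hellwig}. Suppose that $y\in A$
satisfies $\lambda(y)\ne0$ for all essential tests. We show by
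induction on $d$ that $\lambda(y)\ne0$ for all tests.

If (a) fails, let $m_1<m$ be the order of $\zeta$ and put $k=dm_1$.
Then
$\lambda(y)=\sum_{j<m_1}\zeta^j\sigma^{dj}(\theta_{c,d}\,x_k)$, which
is nonzero because $x_k\in X_k$.

If (b) fails, take a prime $\ell\mid d/c$ with $\ell\nmid m$. Since
$d_\ell=n_\ell$, the operator $\theta_{d/\ell,d}$ acts on $K_n$ as
$\Tr_{n,n/\ell}$. By \eqref{eq:theta},
$\theta_{c,d}\,y=\theta_{c,d/\ell}\,x_{n/\ell}$, which is a normal
basis generator for $K_{n/\ell}/K_{d/\ell}$. The group of this
extension has order $m$, and $\sigma^d$ generates it because
$\ell\nmid m$. Lemma~\ref{lem:resolvent} gives $\lambda(y)\ne0$.

If (c) fails, put $b=\gcd(d,o)<d$. By \eqref{eq:theta},
$\lambda(y)=\lambda'(z)$, where
$\lambda'=\lambda_{\lcm(c,b),d,\zeta}$ and
$z=\theta_{\gcd(c,b),b}\,y$. By induction, $z$ is a normal basis
generator for $K_n/K_b$. The map $\lambda'$ is a linear combination,
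with nonzero coefficients, of distinct elements of $\Gal(K_n/K_b)$. It
is therefore $K_b$-linear, and it is nonzero by Dedekind's lemma. By
\eqref{eq:lambda}, its kernel is stable under $\sigma^d$ and
$\sigma^o$, hence under $\sigma^b$. A proper $K_b$-subspace stable
under $\sigma^b$ cannot contain $z$. Thus $\lambda(y)\ne0$.

\smallskip\noindent
\emph{Step 3: a space of corrections.}
Put $n'=n/n_p$, let $\Phi\in K[X]$ be the $n'$-th cyclotomic
polynomial, and let $V$ be the kernel of $\Phi(\sigma)$ on $K_n$. As
$K_n\cong K[X]/(X^n-1)$, we have $|V|=q^{\deg\Phi}$. In characteristic
$p$, the polynomial $\Phi$ divides the $n$-th cyclotomic polynomial,
which divides $(X^n-1)/(X^k-1)$ for every proper divisor $k$ of $n$.
Hence $A+V=A$.

We claim that $\lambda(V)\ne0$ for every essential test. Choose
integers $n_t\ge0$ with $t=\sigma^{n_t}$ on $K_n$, for $t\in T_{c,d}$.
Then $\lambda=P(\sigma)$, where
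\[
P=\sum_{j<m}\zeta^jX^{dj}\sum_{t\in T_{c,d}}X^{n_t}\in\overline K[X].
\]
By (a), $p\nmid m$. So the $d$-th power map sends the primitive
$n'$-th roots of unity onto the primitive $m$-th roots of unity.
Choose a root $\omega$ of $\Phi$ with $\omega^d=\zeta^{-1}$, and let
$\omega_\ell$ be its $\ell$-primary component. For $\ell\mid d/c$,
condition (b) shows that $\omega_\ell$ has order $n_\ell>d_\ell$.
Therefore
\[
P(\omega)=m\prod_{\ell\mid d/c}
\frac{\omega_\ell^{d_\ell}-1}{\omega_\ell^{c_\ell}-1}\ne0.
\]
So the remainder $\sum_ib_iX^i$ of $P$ modulo $\Phi$ is nonzero. For
$v\in V$ we have $\lambda(v)=\sum_ib_iv^{q^i}$. This is a nonzero
polynomial in $v$ of degree less than $|V|$, which proves the claim.

\smallskip\noindent
\emph{Step 4: choice of the correction.}
Write $\Phi=f_1\cdots f_r$ with distinct irreducible $f_i\in K[X]$.
Then $V=V_1\oplus\dots\oplus V_r$, where $V_i=\ker f_i(\sigma)$.
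Assign each essential test to the largest $i$ with $\lambda(V_i)\ne0$.
Fix $y\in A$. We choose $v_i\in V_i$ successively so that
\begin{equation}\label{eq:choice}
\lambda(y+v_1+\dots+v_i)\ne0\quad
\text{for all tests assigned to $i$.}
\end{equation}
The later choices do not affect these values. By Step~2, the element
$x_n=y+v_1+\dots+v_r$ will then have the required properties.

Suppose that $v_1,\dots,v_{i-1}$ have been chosen, and consider a test
$(c,d,\zeta)$ assigned to $i$. In the notation of
Lemma~\ref{lem:estimate}, $d\in D$ and $o=o_d$. By \eqref{eq:lambda},
$\lambda(V_i)$ is a nonzero vector space over $K(\zeta)$. So the test
excludes at most a fraction $q^{-o_d}$ of the elements $v_i\in V_i$.

For given $d$, there are at most $s_d$ possibilities for $c$. To count
the possibilities for $\zeta$, take a root $\alpha$ of $f_i$ and let
$\mu$ be the minimal polynomial of $\alpha^d$ over $K$. Then
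$\mu(\sigma^d)V_i=0$, and \eqref{eq:lambda} gives $\mu(\zeta^{-1})=0$.
Thus all possible $\zeta$ lie in one set of $o_d$ conjugates over $K$.
Since $d\mid o_d$, this set consists of $d$ orbits under
$\zeta\mapsto\zeta^{q^d}$. By \eqref{eq:lambda}, the maps
$\lambda_{c,d,\zeta}$ belonging to one orbit have the same kernel.
Altogether, the excluded fraction of $V_i$ is at most
$\sum_{d\in D}s_d\,d\,q^{-o_d}$. This is less than $1$ by
Lemma~\ref{lem:estimate}, so some $v_i$ satisfies \eqref{eq:choice}.
\end{proof}

\section{Profinite Galois ring extensions}\label{sec:profinite}

Let $G$ be a profinite group and $\mathcal U$ its set of open normal
subgroups, directed by reverse inclusion. Let $S/R$ be a
\emph{profinite $G$-Galois extension} in the sense of
\cite{Lundstrom}. Thus $G$ acts continuously on the discrete
commutative $K$-algebra $S$, the algebra $R=S^G$ is finite-dimensional
over $K$, and $S^N/R$ is $(G/N)$-Galois for all $N\in\mathcal U$.

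A family of elements $x_N\in S^N$ is \emph{trace coherent} if
$\Tr_{N/M}(x_M)=x_N$ whenever $M\subseteq N$. The formula
$\varphi(1_{gN})=g(x_N)$ matches the trace-coherent families on
$\mathcal U$ with the $G$-equivariant $R$-linear maps
$\varphi:C(G,R)\to S$. By \cite[Proposition~23]{Lundstrom}, $\varphi$
is a completely normal basis exactly when every $x_N$ is a completely
normal basis generator for $S^N/R$. We define
$\varphi^{H,T}:C(H,S^H)\to S$ as in \eqref{eq:induced}.

The next result reduces the conditions for all closed subgroups and all
slices to finitely many conditions at each finite level.

\begin{proposition}\label{prop:closed}
Let $\varphi$ correspond to the trace-coherent family $(x_N)$. Let
$H\le G$ be closed and let $T$ be an $H$-slice. Suppose that, for all
sufficiently small $N\in\mathcal U$, there is an $N$-reduction $T'$ of
$T$ with
\[
(x_N)_{T'}\in\mathcal N_{HN/N}(S^N/S^{HN}).
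\]
Then $\varphi^{H,T}$ is an isomorphism.
\end{proposition}

\begin{proof}
Fix $M\in\mathcal U$, and put $H_0=H\cap M$ and $y=\varphi(1_{H_0T})$.
The map $\varphi^{H,T}$ restricts to the $S^H$-linear map
\[
C(H/H_0,S^H)\to S^{H_0},\qquad 1_{hH_0}\mapsto h(y),
\]
and it is the directed union of these restrictions. It is therefore
enough to prove that $y\in\mathcal N_{H/H_0}(S^{H_0}/S^H)$. Note that
$S^{H_0}/S^H$ is $(H/H_0)$-Galois. Indeed, $H/H_0\cong HM/M$, and
elements $u_i,v_i$ as in Section~\ref{sec:rings} already exist in
$S^M\subseteq S^{H_0}$.

The set $H_0T$ is clopen. Choose $N\subseteq M$ so small that
$H_0TN=H_0T$ and that the hypothesis provides a reduction $T'$. We
claim that $H_0T=H_0T'N$. One inclusion is clear. For the other, write
a given element of $H_0T$ as $htn$ with $h\in H$, $t\in T'$, $n\in N$.
Then $ht\in H_0T$, and $h\in H_0$ because $T$ is an $H$-slice.

The cosets $htN$, for $hN\in H_0N/N$ and $t\in T'$, are distinct.
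Hence
\[
y=\Tr_{H_0N/N}\bigl((x_N)_{T'}\bigr).
\]
Since $H_0N\subseteq M$, we have $HN/H_0N\cong H/H_0$. By
Lemma~\ref{lem:resolvent}, $\rho_{H/H_0}(y)$ is a unit of
$S^{H_0N}[H/H_0]$, and so of the larger ring $S^{H_0}[H/H_0]$. The
same lemma, applied to $S^{H_0}/S^H$, completes the proof.
\end{proof}

\begin{theorem}\label{thm:profinite}
Let $K$ be infinite with $|\mathcal U|\le|K|$, let $W\le G$ be closed,
and let $\mathcal J\subseteq\mathcal U$ be directed with
$|\mathcal J|<|K|$. Let $(x_N)_{N\in\mathcal J}$ be trace coherent,
with $x_N\in\CN_{G/N}^{WN/N}(S^N/R)$. Then there is a $G$-equivariant
$R$-linear isomorphism $\varphi:C(G,R)\to S$ such that
$\varphi(1_N)=x_N$ for $N\in\mathcal J$, and such that $\varphi^{H,T}$
is an isomorphism for every closed $H\le G$ and every $H$-slice
$T\subseteq W$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:ringlift}, the spaces $S^N$, the subsets
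$U_N=\CN_{G/N}^{WN/N}(S^N/R)$ and the trace maps satisfy the
hypotheses of Proposition~\ref{prop:limit}. So the given family
extends to a trace-coherent family with $x_N\in U_N$ for all
$N\in\mathcal U$. Let $\varphi$ be the corresponding map. Any
$N$-reduction of an $H$-slice $T\subseteq W$ maps bijectively onto an
$(HN/N)$-slice in $WN/N$. Thus Proposition~\ref{prop:closed} applies
to $(H,T)$. The pair $(G,\{e\})$ shows that $\varphi$ itself is
bijective.
\end{proof}

\subsubsection*{Proof of Theorems~\ref{thm:main}
and~\ref{thm:extension}}

It suffices to prove Theorem~\ref{thm:extension}. Put
$\mathcal J=\{N\in\mathcal U\mid W\subseteq N\}$. The given basis of
$E/K$ corresponds to a trace-coherent family $(x_N)_{N\in\mathcal J}$
of completely normal basis generators. An equivariant linear map
$\varphi$ extends this basis exactly when $\varphi(1_N)=x_N$ for all
$N\in\mathcal J$. Complete normality of $\varphi$ is the case
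$T=\{e\}$ of the assertion about slices.

Case 1: $K$ is finite. If $K_n\subseteq E$, put $x_n=x_{N_n}$. This
element lies in $X_n$. For the other $n$ with $K_n\subseteq L$, taken
in increasing order, Theorem~\ref{thm:fflift} supplies $x_n\in X_n$
with $\Tr_{n,k}(x_n)=x_k$ for all $k\mid n$. We obtain a
trace-coherent family, and hence a map $\varphi$.

Let $T=T(H,U)\subseteq W$ be a standard slice, and let
$N=N_n\subseteq U$. Write $U=N_c$ and $HN=N_d$, so that
$c\mid d\mid n$. The definition of standard slices gives
$T_{c,d}\subseteq T$. Since $T_{c,d}$ represents the cosets of $HN$ in
$U$, it is an $N$-reduction of $T$. As $x_n\in X_n$, the element
$\theta_{c,d}(x_n)$ is a normal basis generator for $K_n/K_d$. By
Proposition~\ref{prop:closed}, $\varphi^{H,T}$ is an isomorphism.

Case 2: $K$ is infinite. Each $L^N$ is the splitting field in $L$ of a
polynomial over $K$, so $|\mathcal U|\le|K|$. Fix a $K$-basis of $E$.
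Each finite subextension of $E/K$ lies in a field generated by
finitely many basis elements, and such a field has finitely many
subfields containing $K$. Thus $\mathcal J$ is finite or
$|\mathcal J|\le[E:K]$, and in both cases $|\mathcal J|<|K|$. For
$N\in\mathcal J$ the group $WN/N$ is trivial, so
$x_N\in\CN_{G/N}^{WN/N}(L^N/K)$. Theorem~\ref{thm:profinite} now gives
$\varphi$.
\qed

\medskip

We finish with the examples announced in the introduction.

\begin{example}\label{ex:finite}
For finite $K$, Theorem~\ref{thm:main} does not hold with all slices.
Let $K=\mathbb F_q$, $m=q^2-1$ and $n=2m$, and suppose that
$K_n\subseteq L$. Let $\varphi$ be any normal basis, and put
$x=\varphi(1_{N_n})$ and $H=N_2$. Choose a generator $\zeta$ of
$K_2^\times$ and put $\lambda(y)=\sum_{j<m}\zeta^j\sigma^{2j}(y)$ for
$y\in K_n$. Then
\[
\lambda(y)^{q^2}=\lambda(\sigma^2y)=\zeta^{-1}\lambda(y),
\]
so the quotient of two nonzero values of $\lambda$ lies in
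$K_2^\times$. If $\lambda(x)$ and $\lambda(\sigma x)$ are both
nonzero, there is therefore an $i$ with
$\lambda(x)+\zeta^{-i}\lambda(\sigma x)=0$. In all cases,
$\lambda(x_T)=0$ for one of the $H$-slices $\{e\}$, $\{\sigma\}$,
$\{e,\sigma^{2i+1}\}$. The elements
$h(x_T)=\varphi^{H,T}(1_{hN_n})$, for $hN_n\in H/N_n$, are then
linearly dependent over $K_2$. So $\varphi^{H,T}$ is not injective.
\end{example}

\begin{example}\label{ex:noslice}
Let $K=\Q$ and $L=\Q(\sqrt2,\sqrt3,\sqrt5,\dots)$. Suppose that we had
a normal basis $\psi_H$ of $L/L^H$ for each closed subgroup $H$, with
$\psi_{H'}\in(L^{H'})^\times\cdot(\psi_H)^{H'}$ whenever $H'$ is open
in $H$. For finite $H$, put $x_H=\psi_H(1_{\{e\}})$. Every finite
subset of $G$ generates a finite subgroup. Hence, for $g\in G$, the
quotient $c(g)=g(x_H)/x_H$ is independent of the finite subgroup $H$
containing $g$. The conjugates of $x_H$ under $H$ are distinct, so
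$c:G\to L$ is injective. This is impossible, since $G$ is uncountable
and $L$ is countable.
\end{example}

\begin{example}\label{ex:quaternion}
For infinite $K$, the hypothesis $[E:K]<|K|$ in
Theorem~\ref{thm:extension} cannot be dropped, even if only a
completely normal extension is required. The real field
$F=\Q\bigl(\sqrt{(2+\sqrt2)(3+\sqrt3)}\,\bigr)$ is Galois over $\Q$
with quaternion group $Q_8$ \cite[\S14.2, Exercise~27]{DF}. Let $P$ be
the set of primes $p\equiv1\pmod4$, and put
\[
K=\Q,\qquad E=F(\sqrt p\mid p\in P),\qquad L=E(\sqrt{-1}).
\]
The maximal abelian subextension of $F/\Q$ is $\Q(\sqrt2,\sqrt3)$, so
$G=Q_8\times C_2^P\times C_2$. Let $\pi:G\to Q_8$ be the projection,
and let $\chi_p$ and $\varepsilon$ be the quadratic characters of
$\sqrt p$ and $\sqrt{-1}$. We embed $Q_8$ in the algebra $\mathbb H$
of Hamilton quaternions over $\Q$. Since $E$ is real,
$E\otimes\mathbb H$ is a division ring.

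For a trace-coherent family $x$ and a continuous homomorphism $\alpha$
from the Galois group to $Q_8$, put
\[
\hat x(\alpha)=\sum_{gN}g(x_N)\otimes\alpha(g)\in L\otimes\mathbb H,
\]
where $N\subseteq\ker\alpha$. This does not depend on $N$. With $G$
acting on the first factor,
\begin{equation}\label{eq:hat}
g(\hat x(\alpha))=\alpha(g)^{-1}\hat x(\alpha).
\end{equation}

Consider a quotient $\Gamma=Q_8\times C_2^{P_0}$ of $\Gal(E/\Q)$, with
$P_0\subseteq P$ finite. The algebra $\Q[\Gamma]$ is a product of
copies of $\Q$, given by the characters $\alpha:\Gamma\to\{\pm1\}$,
and copies of $\mathbb H$, given by the maps $\alpha=\pi\chi$ with
$\chi$ a character of $C_2^{P_0}$. The resolvents $\rho_\Gamma(y)$ are
exactly the $\xi\in E[\Gamma]$ with $g(\xi)=g^{-1}\xi$ for all
$g\in\Gal(E/\Q)$. Consequently, a trace-coherent family for $E/\Q$
amounts to an independent choice of the components $\hat x(\alpha)$,
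in $E$ or $E\otimes\mathbb H$ respectively, subject to \eqref{eq:hat}.
It gives a normal basis exactly when all components are nonzero.

Every normal basis of $E/\Q$ is completely normal. Indeed, let $y$ be
a normal basis generator at level $\Gamma$ and let $H\le\Gamma$. In
each component of $\rho_H(y)\in E[\Gamma]$, the coefficient of $1$ is
a nontrivial rational combination of the conjugates of $y$, and so is
nonzero. Thus $\rho_H(y)$ is a unit of $E[\Gamma]$, and hence of the
finite-dimensional subalgebra $E[H]$. The levels $\Gamma$ are cofinal,
and traces preserve complete normality.

Choose a bijection $p\mapsto D_p$ from $P$ to $\mathbb H^\times$. Each
$p\in P$ is a sum of two squares, so there is $J_p\in\mathbb H$ with
$J_p^2=-p$. Start from any normal basis of $E/\Q$, put $A=\hat x(\pi)$,
and redefine
\[
\hat x(\pi\chi_p)=AD_pJ_p/\sqrt p\qquad(p\in P).
\]
These values are nonzero and satisfy \eqref{eq:hat}. We thus obtain a
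completely normal basis of $E/\Q$.

Suppose that it extends to a completely normal basis of $L/\Q$. Then
$\hat x(\pi\varepsilon)$ is a unit, and \eqref{eq:hat} shows that
$A^{-1}\hat x(\pi\varepsilon)/\sqrt{-1}$ is fixed by $G$. So
$\hat x(\pi\varepsilon)=\sqrt{-1}\,AD_p$ for some $p\in P$. Put
$H=\ker(\varepsilon\chi_p)$. For small $N$, the image of the unit
$\rho_{H/N}(x_N)$ under $\pi\varepsilon$ is
\[
\tfrac12\bigl(\hat x(\pi\varepsilon)+\hat x(\pi\chi_p)\bigr)
=\tfrac12AD_p\bigl(\sqrt{-1}+J_p/\sqrt p\,\bigr).
\]
But $(\sqrt{-1}+J_p/\sqrt p)(\sqrt{-1}-J_p/\sqrt p)=0$ in
$L\otimes\mathbb H$, and the second factor is nonzero. So this image
is not a unit, a contradiction.
\end{example}

\end{document}
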